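# Intertwining Kernels and the Plancherel Theorem for Quantum Complex Symmetric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every irreducible complex semisimple symmetric space $X$ and every $q\in(0,1)$ we construct a space $L^2(X)_q$ with a unitary action of the complex quantum group, and we decompose it into irreducibles. The spectrum is simple and consists of principal series. The Plancherel density is an explicit product of $q$-shifted factorials. As a consequence, the quantum horospherical Radon transform is inverted by a difference operator whose symbol is given by the $q$-Weyl dimension formula.

## 1. Introduction

In the method of Gelfand and Graev [2], a function on a homogeneous space is integrated over horospheres, and a Mellin transform then carries it to the principal series. The main problem is to invert this procedure. For classical semisimple symmetric spaces the Plancherel theorem is due to Delorme and to van den Ban and Schlichtkrull [3].

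Vaksman [1] began to transfer the method to quantum groups. He showed that intertwining kernels form an algebra. On a quantum hyperboloid he obtained non-integer powers of the Poisson kernel by interpolating its integer powers, and he defined the Radon transform by expanding them in a Laurent series. No inversion formula is given in [1].

For real $q$, Plancherel formulas were later found in rank one (see, e.g., [4]) and for radial functions on quantum matrix balls and hyperbolic spaces [5]. The closest result in arbitrary rank is the Plancherel theorem of Voigt and Yuncken [6] for the complex quantum groups themselves.

We treat all spaces $X=G^\theta\backslash G$, where $G$ is a simply connected complex semisimple group and $\theta$ is a holomorphic involution. They include the complex spheres, $SO_n(\mathbf C)\backslash SL_n(\mathbf C)$, the exceptional spaces, and the group manifolds. Our main result, Theorem 6.4, is the multiplicity free decomposition

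$$L^2(X)_q\simeq\bigoplus_{\mu\in\Lambda^+}\int^\oplus_{\{\operatorname{Re}\nu=\mu/2\}/W_\mu}\mathcal E_{\mu,\nu}\;|\Delta^+(\nu)|^2\,d\nu .$$

Here $\Lambda^+$ is the set of spherical weights, $\mathcal E_{\mu,\nu}$ is a degenerate principal series, and $\Delta^+$ is one half of a Macdonald–Koornwinder weight. The theorem applies to all functions, with no radial symmetry assumed. For group manifolds the density is that of [6]. Real forms, such as the hyperboloid of [1], are not treated.

The construction rests on the fact that functions on a compact quantum symmetric space commute with respect to Drinfeld's unitarized $R$-matrix (Section 2). Holomorphic and antiholomorphic functions on $X$ can therefore be represented by mutually adjoint operators (Section 4). The space of basic functions is a free bimodule over each of these two algebras, so the algebra of intertwining kernels acts on it in two ways. These actions and the interpolation method of [1] reduce the Plancherel theorem to a shift of contour that meets no poles (Sections 5 and 6).

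## 2. Compact Quantum Symmetric Spaces as Module Algebras

Let $U=U_q\mathfrak g$, with

$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad E_i^*=F_iK_i .$$

Modules are sums of the finite-dimensional unitary modules $V_\lambda$, with weights in the weight lattice $\mathsf P$. For any complex $\xi$, the operator $K_\xi$ acts by $q^{(\xi,\operatorname{wt}v)}$. Put $\lambda^*=-w_0\lambda$, $\operatorname{tr}_qf=\operatorname{tr}(fK_{-2\rho})$ and $d_\lambda=\operatorname{tr}_q1_{V_\lambda}$.

Let $\mathcal O$ be the Hopf $*$-algebra of matrix coefficients, with counit $\varepsilon$ and action $(xa)(y)=a(yx)$. Its Haar state $h$ gives the scalar product $\langle a,b\rangle=h(a^*b)$.

The braiding $\check R=\mathrm{flip}\circ\mathcal R$ satisfies $\mathcal R^*=\mathcal R_{21}$ and

$$\check R(v\otimes v')=q^{(\operatorname{wt}v,\operatorname{wt}v')}v'\otimes v\quad\text{if $v$ is a lowest or $v'$ a highest vector.}\tag{2.1}$$

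Let $g$ act on $V_\lambda$ by $g_\lambda=q^{(\lambda,\lambda+2\rho)/2}$. Drinfeld's commutor $\sigma=g^{-1}\check R(g\otimes g)$ satisfies $\sigma^2=1$.

Let $\eta$ be the involution $E_i\mapsto-F_{i^*}$, $F_i\mapsto-E_{i^*}$, $K_\xi\mapsto K_{w_0\xi}$ of the algebra $U$. It reverses the coproduct. By [7, §7], a renormalization $Y$ of the braid operator $T_{w_0}$ by signs and powers of $q$ satisfies

$$Yx=\eta(x)Y,\qquad \mathrm{flip}\circ(Y\otimes Y)=Y\sigma .\tag{2.2}$$

Let $(I_\bullet,\tau)$ be the Satake diagram of $\theta$. Put $\Theta=-w_\bullet\tau$ and $\Lambda=(1-\Theta)\mathsf P$. Let $\mathfrak a$ be the real span of $\Lambda$, and let $\Lambda^+$ be its set of dominant weights.

For $\alpha\ne0$, let $m_\alpha$ be the number of roots $\beta$ of $\mathfrak g$ with $\beta-\Theta\beta=\alpha$. The $\alpha$ with $m_\alpha>0$ form a root system with weight lattice $\Lambda$. Its indivisible roots form a system $\Phi$, with Weyl group $W$ and simple roots $\gamma_i=\gamma_{\tau i}=\alpha_i-\Theta\alpha_i$, $i\notin I_\bullet$. In the *non-reduced case* $m_{2\alpha}>0$ for the short roots, $\Phi$ has type $B_r$, and $\Lambda=\mathbf Z\Phi$.

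Let $\mathfrak l$ be the Levi subalgebra of $I_\bullet$. The projection of $\rho$ to $\mathfrak a$ is $\varrho=\rho-\rho_{\mathfrak l}$.

Letzter's right coideal subalgebra $B$ is generated by the subalgebra $U_\bullet$ attached to $I_\bullet$, the $K_\xi$ with $\xi\in\mathsf P^\Theta$, and the elements

$$F_i+\varsigma_iT_\bullet(E_{\tau i})K_i^{-1},\qquad \varsigma_i=\zeta_i\,q^{(\rho,\gamma_i)-(\gamma_i,\gamma_i)/4}\qquad(i\notin I_\bullet).$$

Here $T_\bullet$ is Lusztig's operator for $w_\bullet$. The $\zeta_i$ are the constants of modulus one that define $\theta$ at $q=1$; they satisfy $\zeta_{\tau i}/\zeta_i=(-1)^{\langle\alpha_i,2\rho^\vee_{\mathfrak l}\rangle}$. Thus $K_{-\rho}BK_\rho$ is the $*$-invariant "no-parameter" coideal of [8, §3]. Put

$$A=\{a\in\mathcal O: a(bx)=\varepsilon(b)a(x)\text{ for }b\in B,\ x\in U\}.$$

We have $S(B)^*=S(B)$ and $S(B_+)\subset B_+U$, where $B_+=B\cap\ker\varepsilon$. Hence $A$ is a $U$-module $*$-algebra. Denote its product by $m$. We use two known results.

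**(A)** $A=\bigoplus_{\lambda\in\Lambda^+}V_\lambda$, and $\varepsilon$ is non-zero on the highest vector of each summand. See [9], and [10, §4] for real $q$. At $q=1$ this is the Cartan–Helgason theorem.

**(K)** For a finite-dimensional module $V$, let $V'$ be its twist by the diagram automorphism $i\mapsto\tau i^*$. There is an isomorphism of $B$-modules $k:V\to V'$ with

$$(\varepsilon\otimes k)\check R=(\varepsilon\otimes1)\check R^{-1}(k\otimes1)\quad\text{on }V\otimes A .$$

The map $k$ is the universal $K$-matrix of Balagović and Kolb [11]. The identity is the octagon axiom for Kolb's twisted braiding of $B$-modules, composed with the $B$-morphism $\varepsilon:A\to\mathbf C$. See [8, §§1, 3] for real $q$.

Normalize the highest vectors $a_\lambda\in A$ by $\varepsilon(a_\lambda)=1$, so that $a_\lambda a_\mu=a_{\lambda+\mu}$. Let $p_\lambda$ be the projection of $A$ onto $V_\lambda$. Torus elements that are trivial on $\Phi$ normalize $B$. Therefore (A) gives

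$$\varepsilon|_{V_\lambda}\text{ is supported on weights in }\lambda+\mathbf Z\Phi,\qquad V_\lambda V_\mu\subset\bigoplus_{\kappa\in\lambda+\mu+\mathbf Z\Phi}V_\kappa .\tag{2.3}$$

**Proposition 2.1.** $m\sigma=m$.

*Proof.* A functional $\ell$ on a module is $B$-invariant if and only if it is invariant under $U_\bullet$ and the $K_\xi$, $\xi\in\mathsf P^\Theta$, and

$$\ell F_i=-\varsigma_i\,\ell E_{\tau i}T_\bullet^{-1}K_i^{-1}.\tag{2.4}$$

Suppose instead that $\ell$ is $\eta(B)$-invariant. Put $j=i^*$, and write $\doteq$ for equality up to a factor $\pm q^n$ depending only on $i$ and the diagram. By [12, 37.2.4], $\eta T_\bullet(E_{\tau i})\doteq T_\bullet(F_{\tau j})$. Hence $\ell E_j\doteq\varsigma_i\ell F_{\tau j}T_\bullet^{-1}K_j$.

Multiply this on the right by $K_j^{-1}T_\bullet^{-1}$. The functional $\ell F_{\tau j}$ is an extreme vector for $U_\bullet$, so it is an eigenvector of $T_\bullet^{-2}$. Also $w_\bullet\alpha_j-\alpha_{\tau j}\in\mathsf P^\Theta$. We obtain

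$$\ell F_{\tau j}\doteq\varsigma_i^{-1}\ell E_jT_\bullet^{-1}K_{\tau j}^{-1}.$$

The suppressed factor is the same for $i$ and $\tau i$, since $\tau$ commutes with $\eta$ and $T_\bullet$. So this is (2.4) with new parameters satisfying $\varsigma'_{\tau j}/\varsigma'_j=\varsigma_{\tau i}/\varsigma_i=\varsigma_{\tau j}/\varsigma_j$.

Conjugation by the torus multiplies each pair $(\varsigma_j,\varsigma_{\tau j})$ by an arbitrary common factor. Hence there is a torus element $s$ such that $(Ja)(x)=a(\eta(sx))$ maps $A$ into itself. The map $J$ is injective, reverses products, and satisfies $Jx=\eta(x)J$.

By (A), $J=Y\chi$, where $\chi$ is a scalar $\chi(\lambda)\neq0$ on each $V_\lambda$. By (2.2), $\chi m=m\sigma(\chi\otimes\chi)$. Applying this to $a_\lambda\otimes a_\mu$ shows that $\chi$ extends to a character of $\Lambda$. Thus

$$p_\kappa m\sigma=\chi(\kappa-\lambda-\mu)\,p_\kappa m\quad\text{on }V_\lambda\otimes V_\mu .$$

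Since $\sigma^2=1$, the factor is $\pm1$ whenever $V_\kappa\subset V_\lambda V_\mu$.

Now let $q$ vary in $(0,1]$. In canonical bases, $U$, $Y$ and $\sigma$ act by matrices analytic in $q$, and $s$ can be chosen analytic. By (A), $\varepsilon|_{V_\lambda}$, $m$ and $\chi$ are analytic too. At $q=1$ the algebra $A$ is commutative and $\sigma$ is the flip. If $V_\kappa\subset V_\lambda V_\mu$ at $q=1$, it follows that $\chi(\kappa-\lambda-\mu)=1$ near $q=1$, and hence for all $q$.

These classical differences generate $\mathbf Z\Phi$. Indeed, a character trivial on them defines a $G$-automorphism of $X$. Such an automorphism comes from the normalizer $N(G^\theta)$, and the weight lattice of $N(G^\theta)\backslash G$ is $\mathbf Z\Phi$ [13]. So $\chi$ is trivial on $\mathbf Z\Phi$, and (2.3) finishes the proof. ∎

**Corollary 2.2.** *We have*

$$m\check R^{\pm1}=g^{\pm1}m(g^{\mp1}\otimes g^{\mp1}),\qquad h(ab)=h(b\,K_{-2\rho}a).\tag{2.5}$$

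*Proof.* The first formula restates Proposition 2.1. Both sides of the second are invariant bilinear forms, so it suffices to take $a=a_\lambda$ and $b=a_\lambda^*$. This case follows by applying $hm\check R$ to $a_\lambda^*\otimes a_\lambda$ and using (2.1). ∎

## 3. Intertwining Kernels and Macdonald Polynomials

Let $\mathbb T=\operatorname{Hom}(\Lambda,\mathbf C^\times)$. We write its points as $\nu\in\mathfrak a_{\mathbf C}$, with characters $e^\xi(\nu)=q^{(\nu,\xi)}$. Let $\mathbb T_\mu=\{\operatorname{Re}\nu=\mu/2\}$, with invariant probability measure $d\nu$.

Following [1], we call the invariants of $A\otimes A^{\rm op}$ the *algebra of intertwining kernels*. It has the basis $d_\lambda^{-1}\sum_ib_i\otimes b_i^*$, where $\{b_i\}$ is an orthonormal weight basis of $V_\lambda\subset A$. The homomorphism $a\otimes b\mapsto a(K_{\varrho-\nu})\varepsilon(b)$ takes this element to

$$\varphi_\lambda(\nu)=d_\lambda^{-1}\sum_i|\varepsilon(b_i)|^2q^{(\varrho-\nu,\operatorname{wt}b_i)}.$$

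By (2.5), $\sum b_ib_i^*=d_\lambda$, and $\{q^{(\rho,\operatorname{wt}b_i)}b_i^*\}$ is an orthonormal basis of $V_{\lambda^*}$. Hence

$$\varphi_\lambda(\varrho)=1,\qquad\varphi_{\lambda^*}(\nu)=\varphi_\lambda(-\nu).\tag{3.1}$$

The leading term of $\varphi_\lambda$ is $l_\lambda e^{-\lambda}$, where $l_\lambda=q^{(\varrho,\lambda)}/(d_\lambda\|a_\lambda\|^2)$.

**Proposition 3.1** (cf. [9, 14]). *The $\varphi_\lambda$ form a basis of $\mathbf C[\mathbb T]^W$. Thus the algebra of intertwining kernels is $\mathbf C[\mathbb T]^W$.*

*Proof.* By triangularity we need only $W$-invariance. In rank one this is (3.1).

In general, decompose $V_\lambda$ orthogonally under the Levi subalgebra of $I_\bullet\cup\{i,\tau i\}$. On each summand, $\varepsilon$ is zero or is a spherical functional for this rank one diagram, with the same parameters. Its support lies on a line parallel to $\gamma_i$. The difference between $\rho$ and the half sum of roots of the Levi subalgebra is orthogonal to $\gamma_i$. So the contribution of each summand is invariant under the reflection in $\gamma_i$. ∎

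Write $\varphi_\lambda\varphi_\mu=\sum_\kappa C^\kappa_{\lambda\mu}\varphi_\kappa$. Identify $a\otimes b^*$ with the operator $|a\rangle\langle b|$. For the product $m:V_\lambda\otimes V_\mu\to A$ we get

$$mm^*=d_\lambda d_\mu\sum_\kappa C^\kappa_{\lambda\mu}d_\kappa^{-1}p_\kappa .\tag{3.2}$$

So $C^\kappa_{\lambda\mu}\ge0$, and $\sum_\kappa C_{\lambda\mu}^\kappa=1$ by (3.1).

The functional $\mathbf h=h\otimes h$ satisfies $\mathbf h(\varphi_\lambda\varphi_{\mu^*})=\delta_{\lambda\mu}/d_\lambda$ and is invariant under $\nu\mapsto-\nu$. Therefore

$$d_\lambda C^\kappa_{\mu\lambda}=d_\kappa C^\lambda_{\mu^*\kappa}.\tag{3.3}$$

For an orthonormal weight basis $\{c_j\}$ of $V_\mu$, define a $U$-endomorphism of $A$ by

$$\mathcal T_\mu v=d_\mu^{-1}\sum_jm\check R^{-1}(v\otimes c_j)\,c_j^*.$$

Then

$$\varepsilon(\mathcal T_\mu v)=d_\mu^{-1}\sum_j\overline{\varepsilon(c_j)}\,\varepsilon(\mathcal L(v)c_j),\qquad\mathcal L(v)=(1\otimes v)(\mathcal R^{-1}).\tag{3.4}$$

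The map $\mathcal L$ is multiplicative, and $\mathcal L(a_\lambda)=K_{-\lambda}$. Hence $\mathcal T_\mu$ acts on $V_\lambda$ by $\varphi_\mu(\lambda+\varrho)$.

The next identity is a form of Cherednik's difference Macdonald–Mehta formula [15].

**Proposition 3.2.** *We have*

$$\varphi_\mu(\lambda+\varrho)=\sum_\kappa C^\kappa_{\lambda\mu}\frac{g_\lambda g_\mu}{g_\kappa}=\varphi_\lambda(\mu+\varrho).\tag{3.5}$$

*Proof.* By (2.5),

$$g_\lambda g_\mu\operatorname{tr}_q(g^{-1}mm^*)=\sum_{i,j}h\big(m\check R^{-1}(b_i\otimes c_j)c_j^*b_i^*\big)=d_\lambda d_\mu\varphi_\mu(\lambda+\varrho).$$

Comparison with (3.2) gives the first equality. The middle term of (3.5) is symmetric in $\lambda$ and $\mu$. ∎

**Lemma 3.3.** *Let $\Xi\subset\Lambda$ be finite, and let $r_\xi$, $\xi\in\Xi$, be functions on a Zariski dense set $\mathcal Z\subset\mathbb T$. Suppose that for each $\phi\in\mathbf C[\mathbb T]^W$ the function $\sum_\xi r_\xi(\nu)\phi(\nu+\xi)$ extends to a Laurent polynomial $\Gamma\phi$. Then*

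$$\Gamma\phi(\nu)=\sum_\xi\tilde r_\xi(\nu)\phi(\nu+\xi)$$

*for unique rational functions $\tilde r_\xi$. If $\nu+\xi$ is not $W$-conjugate to any other $\nu+\xi'$, then $\tilde r_\xi$ is regular at $\nu$. If moreover $\nu\in\mathcal Z$, then $\tilde r_\xi(\nu)=r_\xi(\nu)$.*

*Proof.* Choose $\phi$ separating $\nu+\xi$ from the other points. In the quotient

$$\Gamma\Big(\prod_{\xi'\ne\xi}(\phi-y_{\xi'})\Big)(\nu)\Big/\prod_{\xi'\ne\xi}\big(\phi(\nu+\xi)-y_{\xi'}\big)\tag{3.6}$$

substitute $y_{\xi'}=\phi(\nu+\xi')$. The result is rational in $\nu$. It equals $r_\xi$ on $\mathcal Z$ wherever the denominator is non-zero, so it does not depend on $\phi$. The same formula gives uniqueness. ∎

Define $\Gamma_\mu\varphi_\kappa=\varphi_\mu(\kappa+\varrho)\varphi_\kappa$. By (3.5),

$$\Gamma_\mu\phi(\lambda+\varrho)=\sum_\xi C^{\lambda+\xi}_{\mu\lambda}\phi(\lambda+\xi+\varrho),$$

where $\xi$ runs over the weights of $V_\mu$ in $\mu+\mathbf Z\Phi$. Lemma 3.3 gives rational functions $C^\mu_\xi(\nu)$ interpolating these coefficients. By uniqueness they lie in $\mathbf C(e^\alpha:\alpha\in\Phi)$ and satisfy

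$$C^\mu_{w\xi}(w\nu)=C^\mu_\xi(\nu)=C^{\mu^*}_{-\xi}(-\nu).\tag{3.7}$$

From now on $\Phi$ is irreducible. Put $q_\alpha=q^{(\alpha,\alpha)/2}$ and $t_\alpha=q_\alpha^{m_\alpha/2+m_{2\alpha}}$, so that $e^{\gamma_i}(\varrho)=t_{\gamma_i}$. Define

$$\Delta^+=\prod_{\alpha\in\Phi^+}\frac{(e^{2\alpha};q_\alpha^2)_\infty}{(t_\alpha e^\alpha,\ q_\alpha^{m_\alpha/2+1}e^\alpha,\ -q_\alpha^{m_{2\alpha}}e^\alpha,\ -q_\alpha e^\alpha;\ q_\alpha^2)_\infty}.\tag{3.8}$$

If $m_{2\alpha}=0$, the factor reduces to $(e^\alpha;q_\alpha)_\infty/(t_\alpha e^\alpha;q_\alpha)_\infty$. So $\Delta^+$ is holomorphic at every $\nu$ with dominant real part, walls included.

Put $\Delta(\nu)=\Delta^+(\nu)\Delta^+(-\nu)$ and $\mathsf N=\int_{\mathbb T_0}\Delta\,d\nu$. We write Weyl's dimension formula as

$$d_\lambda=q^{-2(\lambda,\varrho)}\frac{\mathsf d(\lambda+\varrho)}{\mathsf d(\varrho)},\qquad\mathsf d(\nu)=\prod_{\beta>0,\ \Theta\beta\ne\beta}\big(1-q^{2(\rho_{\mathfrak l},\beta)}e^{\beta-\Theta\beta}(\nu)\big).\tag{3.9}$$

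The identification of quantum zonal spherical functions with Macdonald–Koornwinder polynomials is due to Noumi, Sugitani, Dijkhuizen and Letzter [16]; see [17] for recent work on the remaining cases. We need the parameters for our particular $B$, so we include a proof. As in [16], it identifies one difference operator.

**Proposition 3.4.** *We have*

$$\mathbf h(\phi)=\frac1{\mathsf N}\int_{\mathbb T_0}\phi\,\Delta\,d\nu,\qquad d_\lambda\|a_\lambda\|^2=\frac{\Delta^+(\lambda+\varrho)}{\Delta^+(\varrho)},\qquad C^\mu_\mu(\nu)=\frac{\Delta^+(\nu+\mu)}{d_\mu\|a_\mu\|^2\Delta^+(\nu)}.$$

*Proof.* Let $\omega$ be the highest short root of $\Phi$. Write $C_\xi=C^\omega_\xi$, where $\xi\in W\omega\cup\{0\}$, and put $y=e^\omega$. Let $\Phi_1$ be the set of roots $\alpha$ with $\langle\omega,\alpha^\vee\rangle=1$. By (3.5),

$$g_\omega^{-1}\varphi_\omega-1=\sum_{\xi\in W\omega}C_\xi\,(q_\omega^{-1}e^{-\xi}-1).\tag{3.10}$$

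*Poles.* A polar hypersurface of $C_\omega$ must satisfy $s_\alpha(\nu+\omega)=\nu+\xi$ for a reflection $s_\alpha$ and some $\xi\neq\omega$. Then either $\xi=s_\alpha\omega$, or $\alpha=\pm\omega$ and $\xi=0$. This gives the hypersurfaces

$$e^\alpha=1\ (\alpha\in\Phi_1),\qquad y=1,\qquad y=q_\omega^{-1}.$$

In the non-reduced case $\omega^\vee$ is divisible by $2$ in the dual of $\Lambda$, and we also get $y=-1$ and $y=-q_\omega^{-1}$.

At a generic point of each hypersurface just one $\xi$ is involved, and $\nu+\omega$ has trivial stabilizer. Choosing $\phi$ in (3.6) with $\partial_\alpha\phi(\nu+\omega)\ne0$ shows that the pole is at most simple. There is no pole at $y=-q_\omega^{-1}$, since no other term of (3.10) could cancel it.

*Zeros.* We have $C^{\lambda+\xi}_{\omega\lambda}=0$ when $\lambda+\xi$ is not dominant. Take $\langle\lambda,\gamma_i^\vee\rangle=0$ and $\langle\xi,\gamma_i^\vee\rangle=-1$, and vary the other coordinates of $\lambda$. By Lemma 3.3 and (3.7), $C_\omega$ vanishes on $t_\alpha e^\alpha=1$ for every $\alpha\in\Phi_1$.

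Next take $\xi=-\gamma_i$ short. In the reduced case, $\langle\lambda,\gamma_i^\vee\rangle=1$ gives a zero at $t_\omega q_\omega y=1$. In the non-reduced case, $\langle\lambda,\gamma_i^\vee\rangle=0$ gives a zero at $t_\omega y=1$; here $t_\omega<q_\omega$. None of these hypersurfaces is among those listed above, so Lemma 3.3 does apply.

*Degree.* The structure constants lie in $[0,1]$. By (3.7), $C_\omega$ is bounded along every regular lattice ray $w(\varrho+n\lambda)$, $n\to\infty$. So the Newton polytope of its numerator lies in that of its denominator. After removing the known factors we obtain

$$C_\omega=c\,\frac{(1-t_1y)(1-t_2y)(1-t_3y)}{(1-y^2)(1-q_\omega y)}\prod_{\alpha\in\Phi_1}\frac{1-t_\alpha e^\alpha}{1-e^\alpha}.$$

The cubic has real coefficients, and the leading term of (3.10) shows that $c>0$.

*Parameters.* By (3.3),

$$\frac{C_\omega(\nu)}{C_\omega(-\nu-\omega)}=q^{-2(\omega,\varrho)}\frac{\mathsf d(\nu+\omega)}{\mathsf d(\nu)}.\tag{3.11}$$

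Let $\nu\to\infty$ in the dominant chamber. Since $q^{2(\omega,\varrho)}=t_\omega^2\prod_{\Phi_1}t_\alpha$, we get $t_1t_2t_3=-t_\omega^2q_\omega$.

In the reduced case two of the parameters are $-1$ and $t_\omega q_\omega$, so the third is $t_\omega$.

In the non-reduced case $t_1=t_\omega$. Then $t_2t_3<0$, so we may assume $t_2>0>t_3$. On each side of (3.11), consider the zeros and poles of the form $y=\text{const}<0$. The product of these zeros divided by the product of these poles is $t_3^{-2}$ on the left and $q_\omega^{-2m_{2\omega}}$ on the right. Hence $t_3=-q_\omega^{m_{2\omega}}$ and $t_2=q_\omega^{m_\omega/2+1}$.

In both cases $C_\omega(\nu)=c\,\Delta^+(\nu+\omega)/\Delta^+(\nu)$.

*Orthogonality.* The function $C_\omega\Delta=c\,\Delta^+(\nu+\omega)\Delta^+(-\nu)$ is holomorphic for $\operatorname{Re}\nu\in[-\omega,0]$. Shifting the contour and using $W$-invariance gives

$$\int_{\mathbb T_0}C_\omega\Delta\,\phi(\nu+\omega)\,d\nu=\int_{\mathbb T_0}C_{-\omega}\Delta\,\phi\,d\nu=\int_{\mathbb T_0}C_\omega\Delta\,\phi\,d\nu .$$

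Since $\sum_\xi C_\xi=1$, it follows that $\int(\Gamma_\omega\phi-\phi)\Delta\,d\nu=0$. For $\kappa\ne0$ we have $\varphi_\omega(\kappa+\varrho)>1$, so $\int\varphi_\kappa\Delta\,d\nu=0$. This proves the first formula.

Consequently $\varphi_\lambda(-\nu)/l_\lambda$ is the monic Macdonald–Koornwinder polynomial for $\Delta$. The parameters are self-dual. The evaluation theorem [18] says that this polynomial takes the value $q^{-(\lambda,\varrho)}\Delta^+(\lambda+\varrho)/\Delta^+(\varrho)$ at $\pm\varrho$. With (3.1), this gives the second formula. The third follows from $C^{\lambda+\mu}_{\mu\lambda}=l_\mu l_\lambda/l_{\lambda+\mu}$. ∎

## 4. Basic Functions and the Invariant Integral

Representations of the complex quantum group $G_q$ are Yetter–Drinfeld modules [19]. We use them in the following form.

**Definition 4.1.** A *$G_q$-module* is a $U$-module $F$ with a right $\mathcal O$-action $\triangleleft$ such that all the maps

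$$\beta:F\otimes V\to V\otimes F,\qquad f\otimes v_k\mapsto\sum_jv_j\otimes(f\triangleleft u_{jk})$$

are $U$-morphisms. Here $\{v_j\}$ is an orthonormal weight basis of a finite-dimensional module $V$, and $u=(u_{jk})$ is its matrix of coefficients. We write $M(f)=(f\triangleleft u_{jk})$.

The maps $\beta$ are invertible. A sesquilinear pairing is *invariant* if it is $U$-invariant and is preserved by all $\beta$. An invariant scalar product gives a unitary representation of $G_q$ on the completion.

Let $L_a$ denote left multiplication on $A$, and put

$$z(a)=g^{-1/2}L_ag^{1/2},\qquad\bar z(a)=g^{1/2}L_ag^{-1/2}.$$

These are equivariant homomorphisms $A\to\operatorname{End}A$, and $z(a)^*=\bar z(a^*)$. The definition is modelled on the heat kernel transform of Hall and Stenzel [20].

By (2.5), $gL_bg^{-1}v=m\check R(gb\otimes v)$. The hexagon identity then gives

$$\bar z(b)z(a)=\sum z(a')\bar z(b'),\qquad\text{where }\check R(b\otimes a)=\sum a'\otimes b'.\tag{4.1}$$

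**Definition 4.2.** The *polynomials* on the quantum space $X$ form the $*$-algebra $\mathrm{Pol}=z(A)\bar z(A)$. The *basic functions* form the $*$-algebra $\mathcal D=\bigoplus_{\kappa,\kappa'\in\Lambda^+}\operatorname{Hom}(V_\kappa,V_{\kappa'})$. We put

$$\int f=\operatorname{tr}_qf,\qquad\langle f,f'\rangle=\int f^*f',$$

and denote the completion of $\mathcal D$ by $L^2(X)_q$.

We write $x\cdot f$ for the adjoint action of $U$ on operators. If one factor is basic, then

$$\int ff'=\int f'\,(K_{-2\rho}\cdot f).\tag{4.2}$$

Let $\{c_j\}$ be an orthonormal basis of $V_{\lambda^*}$. By (3.2) and (3.3),

$$\sum_jc_j\,p_{\kappa'}(c_j^*v)=d_\lambda C^{\kappa'}_{\lambda\kappa}\,v\qquad(v\in V_\kappa).\tag{4.3}$$

Combining this with (3.5), we get

$$\Psi_\lambda:=\frac{g_\lambda}{d_\lambda}\sum_j\bar z(c_j)z(c_j^*)=\sum_\kappa\varphi_\lambda(\kappa+\varrho)\,p_\kappa .\tag{4.4}$$

So the radial variables have discrete spectrum, as in [1], and basic functions have finite radial support.

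**Lemma 4.3.** (i) *Every linear operator on $A$ commuting with $\mathrm{Pol}$ is scalar.* (ii) *If $f\in\mathcal D$ and $\langle\mathrm{Pol},f\rangle=0$, then $f=0$.*

*Proof.* The eigenvalue $1$ of $\Psi_\omega$ is simple, and its eigenvector $1\in A$ is cyclic. This gives (i).

On any finite sum of the $V_\kappa$, the projection $p_0$ is a polynomial in $\Psi_\omega$. By cyclicity, every non-zero $\mathrm{Pol}$-subbimodule of $\mathcal D$ therefore contains $p_0$. The annihilator of $\mathrm{Pol}$ is a subbimodule by (4.2), and it does not contain $p_0$. ∎

**Proposition 4.4.** *The algebra $\mathrm{Pol}+\mathcal D$ has a $G_q$-module structure preserving $\mathcal D$, with the following properties:*

(i) *$\beta=\check R^{-1}$ on $z(A)$, and $\beta=\check R$ on $\bar z(A)$;*

(ii) *$M$ is a $*$-homomorphism;*

(iii) *$\int f\triangleleft u_{jk}=\delta_{jk}\int f$ for $f\in\mathcal D$.*

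*In particular, the pairing of $\mathrm{Pol}$ with $\mathcal D$ is invariant, and $L^2(X)_q$ is a unitary representation of $G_q$.*

*Proof.* Frobenius reciprocity lifts $k$ to a $U$-morphism $Z:V\to A\otimes V'$ with $(\varepsilon\otimes1)Z=k$. We claim that

$$(m\otimes1)(1\otimes Z)\check R=(m\check R\otimes1)(1\otimes Z)\check R^{-1}:\ V\otimes A\to A\otimes V'.\tag{4.5}$$

By naturality, the right side is $(m\otimes1)(1\otimes\check R^{-1})(Z\otimes1)$. A $U$-morphism into $A\otimes V'$ is determined by its composite with $\varepsilon\otimes1$. So (4.5) is exactly (K).

The map (4.5) is invertible, since the lift of $k^{-1}$ inverts $(m\otimes1)(1\otimes Z)$. Conjugate it by $g^{-1/2}$ on the factor $A$, and call the result $\Omega$. Define

$$M(f)=\Omega^{-1}(f\otimes1)\Omega .$$

Since $\Omega$ is a $U$-morphism, so is $\beta$. The isotypic components of $V\otimes A$ and $A\otimes V'$ are finite-dimensional, so $M$ preserves basic functions.

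The left side of (4.5), the hexagon identity and the associativity of $m$ give (i) for $z(A)$. The right side and the associativity of $m\check R$ give (i) for $\bar z(A)$.

By Lemma 4.3, any map $A\otimes V_1'\to A\otimes V_2'$ commuting with $\mathrm{Pol}\otimes1$ acts on the second factor only. So $M$ does not depend on the choice of an $\Omega$ that implements (i). For the same reason it is natural in $V$. For $V_1\otimes V_2$ we may choose $(\Omega_1\otimes1)(1\otimes\Omega_2)$. Hence $\triangleleft$ is an action.

The identity $\mathcal R^*=\mathcal R_{21}$ and (i) show that $M$ respects $*$ on $\mathrm{Pol}$. Thus $\Omega\Omega^*$ commutes with $\mathrm{Pol}\otimes1$, and we may take $\Omega$ unitary. This proves (ii).

For (iii), let $V$ be simple and write $\Omega(v_k\otimes v)=\sum_i\Omega_{ik}v\otimes v_i'$. Let $\tilde\Omega$ be the unitary for $V^*$, written in the dual bases, where $\|v^j\|^2=q^{-2(\rho,\operatorname{wt}v_j)}$. Naturality for the invariant vector $\sum v_j\otimes v^j$ gives $\sum_j\Omega_{ij}\tilde\Omega_{lj}=\zeta\delta_{il}$ with $|\zeta|=1$. So $\tilde\Omega_{ij}=\zeta\Omega_{ij}^*$, and unitarity of $\tilde\Omega$ reads

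$$\sum_iq^{-2(\rho,\operatorname{wt}v_i')}\Omega_{ik}\Omega_{ij}^*=\delta_{jk}q^{-2(\rho,\operatorname{wt}v_j)}.$$

Equivalently, $\sum_i\Omega_{ik}K_{-2\rho}\Omega^*_{ij}=\delta_{jk}K_{-2\rho}$. Since $f\triangleleft u_{jk}=\sum_i\Omega_{ij}^*f\Omega_{ik}$, this is (iii). ∎

For $\lambda,\lambda'\in\Lambda^+$ put $\Pi_{\lambda\lambda'}=z(V_\lambda)z(V_{\lambda'})^*$. It contains the *Poisson kernel*

$$P_{\lambda\lambda'}=z(a_{\lambda'})^*z(a_\lambda).$$

This kernel is non-zero, since its matrix element between $z(a_\lambda)1$ and $z(a_{\lambda'})1$ is $\|z(a_{\lambda+\lambda'})1\|^2$. It generates $\Pi_{\lambda\lambda'}$ under $U$, being the product of a lowest and a highest vector.

**Corollary 4.5.** *The $G_q$-modules $\Pi_{\lambda\lambda'}\simeq V_\lambda\otimes V_{\lambda'^*}$ are simple and pairwise non-isomorphic.*

*Proof.* On $V_\lambda\otimes V_{\lambda'^*}$, the operators $\check R\beta^{-1}$ and $\check R\beta$ are the double braidings of $V$ with the first and the second factor. As $V$ varies, their entries span the locally finite part of $U$ acting on that factor. This algebra acts irreducibly and inequivalently on the $V_\lambda$ (Joseph–Letzter; see [19]). ∎

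Thus $\mathrm{Pol}$ is the braided tensor square of $A$. At $q=1$ its relations are those of $\mathbf C[X]\otimes\overline{\mathbf C[X]}$, the polynomials on $X$ viewed as a real variety.

## 5. Complex Powers of the Poisson Kernels

For $\mu\in\Lambda$ let $\chi_\mu$ be the character of $U_q\mathfrak l$ of weight $\mu$, and put

$$\mathcal E_\mu=\{F\in\mathcal O:F(yx)=\chi_\mu(y)F(x)\text{ for }y\in U_q\mathfrak l\}.$$

The *principal series* $\mathcal E_{\mu,\nu}$ is this $U$-module with

$$M(F)=u^*(K_{2\nu-\mu-2\varrho}\otimes F)u\tag{5.1}$$

(cf. [19]). It depends polynomially on $\nu\in\mathbb T$, since $q^{(2\nu,\xi)}=e^{\xi-\Theta\xi}(\nu)$.

**Lemma 5.1.** *The pairing $h(F^*F')$ of $\mathcal E_{\mu,\mu-\bar\nu}$ with $\mathcal E_{\mu,\nu}$ is invariant. In particular, $\mathcal E_{\mu,\nu}$ is unitary for $\nu\in\mathbb T_\mu$.*

*Proof.* We must show that $(1\otimes h)(u^*(T\otimes F^*F')u)=h(F^*F')\,1$ for $T=K_{-4\varrho}$.

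For $T=K_{-4\rho}$ this follows from the two standard identities

$$h(a\,u_{kl})=q^{2(\rho,\operatorname{wt}v_k+\operatorname{wt}v_l)}h(u_{kl}\,a),\qquad\sum_kq^{-2(\rho,\operatorname{wt}v_k)}u_{kl}u_{kj}^*=\delta_{jl}q^{-2(\rho,\operatorname{wt}v_j)}.$$

Since $F^*F'\in\mathcal E_0$, each entry of the left side is a functional of $T$ invariant under the right adjoint action of $U_q\mathfrak l$. So it has the form $\operatorname{tr}(TK_{2\rho}T')$, with $T'$ commuting with $U_q\mathfrak l$. For the two choices of $T$ this is $\operatorname{tr}(K_{\pm2\rho_{\mathfrak l}}K_{-2\varrho}T')$. The two values agree by symmetry under the Weyl group of $\mathfrak l$. ∎

Fix $\mu\in\Lambda^+$ and put $f_\mu=|a_\mu\rangle\langle1|\in\mathcal D$. For $\lambda'\in\Lambda^+$, $\lambda=\lambda'+\mu$ and $\nu=\lambda+\varrho$, define

$$(\mathcal F_{\mu,\nu}f)(x)=q^{-(\rho,\mu)}\frac{\langle P_{\lambda\lambda'},x\cdot f\rangle}{\langle P_{\lambda\lambda'},f_\mu\rangle}\qquad(f\in\mathcal D,\ x\in U).\tag{5.2}$$

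The denominator is $g_\mu^{1/2}g_\lambda^{-1}\|a_\lambda\|^2$. The function $\mathcal F_{\mu,\nu}f_\mu$ is $q^{-(\rho,\mu)}$ times the highest diagonal matrix coefficient of $V_\mu$. By Schur orthogonality,

$$\|\mathcal F_{\mu,\nu}f_\mu\|^2=1/d_\mu .\tag{5.3}$$

**Proposition 5.2.** *For each $f\in\mathcal D$, formula (5.2) extends to a rational function of $\nu\in\mathbb T$. It is regular whenever $\operatorname{Re}\nu$ is dominant, walls included. The maps $\mathcal F_{\mu,\nu}:\mathcal D\to\mathcal E_{\mu,\nu}$ are morphisms of $G_q$-modules.*

*Proof.* For the first two claims it suffices to take $x=1$ and $f=|v\rangle\langle v'|$. Here $v\in V_\kappa$ and $v'\in V_{\kappa'}$ are weight vectors with $\operatorname{wt}v-\operatorname{wt}v'=\mu$. By (2.5) and (2.1),

$$g^{-1}(a_{\lambda'}v)=(g_{\lambda'}g_\kappa)^{-1}q^{-(\lambda',\operatorname{wt}v)}v\,a_{\lambda'}.$$

Using the second formula of (2.5) as well, we get

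$$\langle P_{\lambda\lambda'},f\rangle=(g_{\kappa'}/g_\kappa)^{1/2}g_{\lambda'}^{-1}q^{-(\lambda',\operatorname{wt}v)}\,\langle a_\lambda,\ v\,a_{\lambda'}v'^*\rangle .$$

Up to a factor independent of $\lambda$, the quotient (5.2) is therefore $r_0(\nu)$, where

$$r_\xi(\nu)=q^{-(\lambda',\operatorname{wt}v')}\,\varepsilon\big(p_{\lambda+\xi}(v\,a_{\lambda'}v'^*)\big).$$

The vector $v\,a_{\lambda'}v'^*$ has weight $\lambda$. So only sums $\xi\in\Lambda$ of positive roots occur. They lie in a finite set independent of $\lambda$, because $\mu+\xi$ must be a weight of $V_\kappa\otimes V_{\kappa'^*}$.

For $\pi\in\Lambda^+$ and an orthonormal weight basis $\{c_j\}$ of $V_\pi$, formula (3.4) gives

$$\sum_\xi r_\xi(\nu)\varphi_\pi(\nu+\xi)=\frac{q^{-(\lambda',\operatorname{wt}v')}}{d_\pi}\sum_j\overline{\varepsilon(c_j)}\,\varepsilon\big(\mathcal L(v)K_{-\lambda'}\mathcal L(v'^*)c_j\big).$$

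If $\varepsilon(c_j)\ne0$, then by (2.3) the weights of $\mathcal L(v'^*)c_j$ lie in $\Lambda-\operatorname{wt}v'$. The right side is thus a Laurent polynomial on $\mathbb T$, and Lemma 3.3 applies.

If $\operatorname{Re}\nu$ is dominant and $\xi\ne0$, then $|\operatorname{Re}\nu+\xi|>|\operatorname{Re}\nu|$. So $\nu+\xi\notin W\nu$, and $r_0$ is regular at $\nu$.

The last claim may be checked at the Zariski dense points $\nu=\lambda+\varrho$. There $P_{\lambda\lambda'}$ transforms by $\chi_\mu$ under $U_q\mathfrak l$. By (2.1), $M(P_{\lambda\lambda'})=K_{-\lambda-\lambda'}\otimes P_{\lambda\lambda'}$. Invariance of the pairing gives

$$\langle P_{\lambda\lambda'},M(f)\rangle=K_{\lambda+\lambda'}\langle P_{\lambda\lambda'},f\rangle .$$

Since $\beta$ is a $U$-morphism and $\lambda+\lambda'=2\nu-\mu-2\varrho$, this yields (5.1). ∎

We call $\nu$ *generic* if it lies outside a suitable countable union of proper algebraic subsets of $\mathbb T$. Almost every point of $\mathbb T_\mu$ is generic.

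**Proposition 5.3.** *For generic $\nu$, the module $\mathcal E_{\mu,\nu}$ is simple and $\mathcal F_{\mu,\nu}$ is onto.*

*Proof.* At $\nu=\lambda+\varrho$ the kernel of $\mathcal F_{\mu,\nu}$ is $\Pi_{\lambda\lambda'}^\perp$. So its image is the Hermitian dual $\Pi_{\lambda'^*\lambda^*}$ of $\Pi_{\lambda\lambda'}$, which is simple.

By the Parthasarathy–Ranga Rao–Varadarajan formula, $V_\kappa$ occurs in this image with multiplicity

$$\dim\{v\in V_\kappa:\operatorname{wt}v=\mu,\ E_i^{\langle\lambda',\alpha_i^\vee\rangle+1}v=0\text{ for all }i\}.$$

For $\lambda'$ far from the walls of $\Lambda^+$, only the conditions $E_iv=0$, $i\in I_\bullet$, remain. The result is the multiplicity of $V_\kappa$ in $\mathcal E_\mu$.

So, given two isotypic components of $\mathcal E_\mu$, there is a $\nu$ at which both lie in a finite-dimensional simple submodule. By Burnside's theorem, the operators of the representation then induce all linear maps between these components. This is a Zariski open condition on $\nu$. Imposing it for all pairs of components gives simplicity. Finally, $\mathcal F_{\mu,\nu}\ne0$ by (5.3). ∎

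## 6. The Plancherel Theorem

The map $a\otimes b\mapsto z(a)p_0z(b)$ is an isomorphism $A\otimes A\to\mathcal D$. So $\mathcal D$ is a free $z(A)$-bimodule on $p_0$, and its equivariant bimodule endomorphisms form the algebra of intertwining kernels. We denote the resulting action of $\phi\in\mathbf C[\mathbb T]^W$ by $\phi^{\rm h}$. Using $\bar z$ instead gives a second action $\phi^{\rm a}$. They satisfy

$$\varphi_\kappa^{\rm h}p_0=\varphi_\kappa^{\rm a}p_0=p_\kappa/d_\kappa .$$

Put $\check\phi(\nu)=\phi(-\nu)$.

**Lemma 6.1.** *For $Q\in\Pi_{\lambda\lambda'}$ and $f,f'\in\mathcal D$,*

$$\langle Q,\phi^{\rm h}f\rangle=\phi(\lambda+\varrho)\langle Q,f\rangle,\qquad\langle Q,\phi^{\rm a}f\rangle=\phi(\lambda'+\varrho)\langle Q,f\rangle,\tag{6.1}$$

$$\int f\,(\phi^{\rm h}f')=\int(\check\phi^{\rm h}f)\,f',\qquad\int f\,(\phi^{\rm a}f')=\int(\check\phi^{\rm a}f)\,f'.\tag{6.2}$$

*The two actions commute with each other and with $G_q$.*

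*Proof.* We treat $\phi^{\rm h}$; for $\phi^{\rm a}$, replace $z$ by $\bar z$.

The space $z(A)z(V_\lambda)^*$ contains $Q^*$ and is a $z(A)$-bimodule by (4.1). By (4.2), it suffices to prove (6.1) for $f=p_0$, with $Q^*$ anywhere in this space. Only the $U$-invariant component of $Q^*$ then contributes, and it is a multiple of $\Psi_\lambda$. By (4.4) and (3.5),

$$\int\Psi_\lambda\,(\phi^{\rm h}p_0)=\phi(\lambda+\varrho).\tag{6.3}$$

This proves (6.1). The commutation statements follow from (6.1) and Lemma 4.3(ii).

For (6.2), take $f=z(a)p_0z(b)$, $f'=z(a')p_0z(b')$ and $\phi=\varphi_\kappa$. Put $v=ba'$ and $v'=b'\,K_{-2\rho}a$. Using $p_0z(c)p_0=h(c)p_0$, (4.2) and (2.5), the two sides become $d_\kappa^{-1}h(v\,p_\kappa v')$ and $d_\kappa^{-1}h((p_{\kappa^*}v)v')$. These are equal. ∎

**Lemma 6.2.** *There is a bilinear map $I:\mathcal D\times\mathcal D\to\mathbf C[\mathbb T]^W$, and there are rational functions $I_\mu(f,f')$, $\mu\in\Lambda$, almost all zero, such that*

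$$\int f\,(\phi^{\rm h}f')=\mathbf h\big(\phi\,I(f,f')\big),\qquad I(f,\phi^{\rm a}f')(\nu)=\sum_\mu I_\mu(f,f')(\nu)\,\phi(\nu-\mu).\tag{6.4}$$

*The forms $I_\mu(f^*,f')$ are invariant, and*

$$I_{w\mu}(f,f')(w\nu)=I_\mu(f,f')(\nu)=I_{-\mu}(K_{2\rho}\cdot f',f)(-\nu).\tag{6.5}$$

*If $f=z(a)p_0z(b)$ and $\lambda$ is far from the walls, then*

$$I_\mu(f,f')(\lambda+\varrho)=\int Q^*f',\tag{6.6}$$

*where $Q^*$ is the component of $z(a)\Psi_\lambda z(b)$ in $\Pi_{\lambda,\lambda-\mu}^*$.*

*Proof.* Write the $U$-invariant component of $z(b)f'z(K_{-2\rho}a)$ as $\psi^{\rm h}p_0$. By (4.2), $I(f,f')=\psi$ satisfies the first identity. This identity determines $I$, since $\mathbf h$ is non-degenerate. By (6.3),

$$I(f,f')(\lambda+\varrho)=\int z(a)\Psi_\lambda z(b)\,f'.$$

Decompose $z(a)\Psi_\lambda z(b)$ along $\bigoplus_\mu\Pi^*_{\lambda,\lambda-\mu}$. Only weights $\mu$ of the finite-dimensional module $U\cdot f'$ contribute. Now (6.1) and Lemma 3.3 give the functions $I_\mu$ and formula (6.6).

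Invariance follows from uniqueness, because $\phi^{\rm h}$ and $\phi^{\rm a}$ commute with $G_q$. The first equality of (6.5) follows from uniqueness and the $W$-invariance of $I$.

Finally, (6.2) and (4.2) give

$$I(f,\phi^{\rm a}f')(\nu)=I(K_{2\rho}\cdot f',\check\phi^{\rm a}f)(-\nu).$$

Expanding both sides by (6.4) gives the second equality of (6.5). ∎

**Proposition 6.3.** *For $\mu\in\Lambda^+$,*

$$I_\mu(f^*,f')(\nu)\,\Delta(\nu)=\Delta^+(\nu)\Delta^+(\mu-\nu)\,\big\langle\mathcal F_{\mu,\mu-\bar\nu}f,\ \mathcal F_{\mu,\nu}f'\big\rangle .\tag{6.7}$$

*Proof.* We first show that for generic $\nu$ the left side depends on $f'$ only through $\mathcal F_{\mu,\nu}f'$.

Fix a $U$-isotypic component of $\mathcal D$. On it, $\mathcal F_{\mu,\nu}$ is given by finitely many linear forms, say $n$, rational in $\nu$. They are generically independent by Proposition 5.3. By (6.6), the form $I_\mu(f^*,\cdot)(\nu)$ is a combination of them at all points $\nu=\lambda+\varrho$ far from the walls. So every minor of order $n+1$ formed from these $n+1$ forms vanishes identically. This proves the claim.

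Next take $\nu=-\lambda-\varrho$. By (6.5), (6.6) and (4.2),

$$I_\mu(f^*,f')(\nu)=\overline{\langle Q,f\rangle}$$

for some $Q\in\Pi_{\lambda+\mu,\lambda}$ independent of $f$. So it depends on $f$ only through $\mathcal F_{\mu,\mu-\bar\nu}f$. The same argument with minors extends this to generic $\nu$.

Thus, for generic $\nu$, $I_\mu$ is an invariant pairing between the simple modules $\mathcal E_{\mu,\mu-\bar\nu}$ and $\mathcal E_{\mu,\nu}$. Their isotypic components are finite-dimensional. By Schur's lemma, $I_\mu$ is a multiple of the pairing of Lemma 5.1. It remains to compare the two sides for $f=f'=f_\mu$.

We have $f_\mu=g_\mu^{1/2}z(a_\mu)p_0$ and $f_\mu^*=g_\mu^{-1/2}p_0z(a_\mu^*)$. By (6.6), (4.4) and (4.3),

$$I_\mu(f_\mu^*,f_\mu)(\lambda+\varrho)=d_\lambda^{-1}\sum_jh\big(c_j\,p_{\lambda-\mu}(c_j^*a_\mu^*)\,a_\mu\big)=C^{\lambda-\mu}_{\lambda\mu^*}\|a_\mu\|^2 .$$

By (3.7) and Proposition 3.4, it follows that

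$$I_\mu(f_\mu^*,f_\mu)(\nu)=\frac{\Delta^+(\mu-\nu)}{d_\mu\,\Delta^+(-\nu)}.$$

In view of (5.3), this is (6.7) for $f=f'=f_\mu$. ∎

Let $\mathbb T_\mu^+$ be a fundamental domain in $\mathbb T_\mu$ for the stabilizer $W_\mu$. In direct integrals, $\mathcal E_{\mu,\nu}$ stands for its Hilbert completion.

**Theorem 6.4.** *Let $X$ be an irreducible complex symmetric space and $0<q<1$. For all $f,f'\in\mathcal D$,*

$$\int f^*f'=\frac1{\mathsf N}\sum_{\mu\in\Lambda^+}|W\mu|\int_{\mathbb T_\mu}\langle\mathcal F_{\mu,\nu}f,\mathcal F_{\mu,\nu}f'\rangle\,|\Delta^+(\nu)|^2\,d\nu,\tag{6.8}$$

*where the sum is finite. The transform $\mathcal F$ extends to a unitary equivalence of representations of $G_q$,*

$$L^2(X)_q\simeq\bigoplus_{\mu\in\Lambda^+}\int^\oplus_{\mathbb T_\mu^+}\mathcal E_{\mu,\nu}\;\frac{|W|}{\mathsf N}|\Delta^+(\nu)|^2\,d\nu .$$

*Outside a null set, the representations on the right are irreducible and pairwise inequivalent.*

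*Proof.* By (6.4) and Proposition 3.4,

$$\int f^*f'=\frac1{\mathsf N}\int_{\mathbb T_0}\sum_{\mu\in\Lambda}I_\mu(f^*,f')\,\Delta\,d\nu .$$

Let $\mu$ be dominant. If $\operatorname{Re}\nu$ lies on the segment $[0,\mu]$, then both $\nu$ and $\mu-\bar\nu$ have dominant real part. By Proposition 5.2 and (3.8), the right side of (6.7) is holomorphic there.

By (6.5), every term of the sum is therefore regular on $\mathbb T_0$, and the terms in one $W$-orbit have equal integrals. For dominant $\mu$ we move the contour from $\mathbb T_0$ to $\mathbb T_\mu$, crossing no pole. On $\mathbb T_\mu$ we have $\mu-\nu=\bar\nu$, so (6.7) gives (6.8). The integrand is $W_\mu$-invariant by (6.5). Hence $\mathcal F$ is an isometric intertwiner into the stated direct integral.

To prove that it is onto, fix a $U$-type. It involves only finitely many $\mu$. By (6.1), $\mathcal F$ turns $\phi^{\rm h}$ and $\phi^{\rm a}$ into multiplication by $\phi(\nu)$ and by $\phi(\nu-\mu)=\phi(-\bar\nu)$. These functions generate a self-conjugate algebra that separates the points of $\bigsqcup_\mu\mathbb T_\mu/W_\mu$. By the Stone–Weierstrass theorem, a section orthogonal to $\mathcal F(\mathcal D)$ is orthogonal to $\mathcal F_{\mu,\nu}(\mathcal D)$ almost everywhere. It vanishes by Proposition 5.3, which also gives irreducibility.

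For inequivalence, consider the partial quantum trace of $\check R\beta$ over $V$. On $\Pi_{\lambda'^*\lambda^*}$ it is the scalar $\operatorname{tr}_VK_{2(\lambda+\rho)}$. By the proof of Proposition 5.3 and Zariski density, on $\mathcal E_{\mu,\nu}$ it is $\operatorname{tr}_VK_{2(\nu+\rho_{\mathfrak l})}$.

So an equivalence $\mathcal E_{\mu_1,\nu_1}\simeq\mathcal E_{\mu_2,\nu_2}$ makes the two torus elements $K_{2(\nu_i+\rho_{\mathfrak l})}$ conjugate by some $w$ in the Weyl group of $\mathfrak g$. For $\nu_1$ outside a null set, comparing phases shows that $w$ preserves $\mathfrak a$. It then acts on $\mathfrak a$ as an element of $W$. Comparing moduli gives $w\mu_1=\mu_2$, so $\mu_1=\mu_2$. Since $\Lambda=(1-\Theta)\mathsf P$, we also get $w\nu_1=\nu_2$ in $\mathbb T$. ∎

*Examples.* (i) For a group manifold, $m_\alpha=2$ and $\Delta^+=\prod_{\alpha>0}(1-e^\alpha)$. Up to the normalization of the Fourier transform, (6.8) has the density found in [6].

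(ii) For $SO_n(\mathbf C)\backslash SL_n(\mathbf C)$, with roots normalized by $(\beta,\beta)=2$, the density is

$$\prod_{\beta>0}\left|\frac{(q^{2(\nu,\beta)};q^4)_\infty}{(q^{2(\nu,\beta)+2};q^4)_\infty}\right|^2 .$$

For $n=2$, compare the tensor product decomposition of Buffenoir and Roche [4].

## 7. Inversion of the Quantum Radon Transform

Put $\mathcal P_{\mu,\nu}=\Delta^+(\nu)\,\mathsf d(\nu)^{-1}\mathcal F_{\mu,\nu}$. By (5.2), (3.9) and Proposition 3.4,

$$\langle P_{\lambda,\lambda-\mu},x\cdot f\rangle=\frac{\mathsf d(\varrho)}{\Delta^+(\varrho)}\,g_\mu^{1/2}g_\lambda^{-1}q^{(2\lambda+\mu,\varrho)}\,(\mathcal P_{\mu,\lambda+\varrho}f)(x).$$

So $\mathcal P_{\mu,\nu}$ is the integral operator whose kernel is a complex power of the Poisson kernel. It is holomorphic when $\operatorname{Re}\nu-\varrho$ is dominant.

**Definition 7.1.** The *Radon transform* $R_\mu f:\Lambda\to\mathcal E_\mu$ is given by the Laurent expansion in that region:

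$$\mathcal P_{\mu,\nu}f=\sum_{\xi\in\Lambda}q^{(\nu,\xi)}(R_\mu f)(\xi).$$

This follows the definition in [1, §5]. Indeed, by (4.1) the kernels $P^\lambda=q^{(\lambda,\lambda)/2}P_{\lambda\lambda}$ satisfy $P^\lambda P^{\lambda'}=P^{\lambda+\lambda'}$. Definition 7.1 writes them as $P^\lambda=\sum_\xi q^{(\lambda,\xi+\varrho)}\delta_\xi$, and the distributions $\delta_\xi$ are the $\delta$-functions of the quantum horospheres. The index $\mu$ labels the Fourier modes in the angular coordinates of a complex horosphere.

Expand (3.9) as $\mathsf d=\sum_\gamma\mathsf d_\gamma e^\gamma$. Let $\mathsf D$ be the finite difference operator

$$(\mathsf DF)(\xi)=\sum_\gamma\mathsf d_\gamma F(\xi-\gamma).$$

**Corollary 7.2.** *The Radon transform is injective, and for $f,f'\in\mathcal D$,*

$$\int f^*f'=\frac1{\mathsf N}\sum_{\mu\in\Lambda^+}|W\mu|\sum_{\xi\in\Lambda}q^{(\mu,\xi)}\big\langle(\mathsf DR_\mu f)(\xi),(\mathsf DR_\mu f')(\xi)\big\rangle .$$

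*Equivalently, with adjoints taken for the weights $q^{(\mu,\xi)}$,*

$$f=\frac1{\mathsf N}\sum_{\mu\in\Lambda^+}|W\mu|\,(\mathsf DR_\mu)^*\,\mathsf DR_\mu f .$$

*Proof.* The function $\mathsf d(\nu)\mathcal P_{\mu,\nu}f=\Delta^+(\nu)\mathcal F_{\mu,\nu}f$ has Laurent coefficients $(\mathsf DR_\mu f)(\xi)$. By Proposition 5.2 it is holomorphic wherever $\operatorname{Re}\nu$ is dominant, so the same series converges on $\mathbb T_\mu$. Now apply Parseval's identity to (6.8). ∎
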